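\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title[Recovering a compressible flow]{Recovering a compressible flow from the interaction of three sound waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlmann, Yi and Zhai showed that active measurements near one particle trajectory determine a polytropic flow in a causal diamond without cut points, provided that the vorticity does not vanish there. We give a short proof based on the third-order linearization and geometric optics. It requires no assumption on the vorticity.
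\end{abstract}
\maketitle

\section{Introduction}

A polytropic gas with density $\rho$ and velocity $\bv$, driven by a force $\mathbf f$, obeys Euler's equations
\begin{equation}\label{euler}
\rho(\partial_t\bv+\bv\cdot\nabla\bv)+\nabla(A\rho^\gamma)=\mathbf f,\qquad
\partial_t\rho+\nabla\cdot(\rho\bv)=0 .
\end{equation}
The constants $A>0$ and $\gamma>1$ are given. A \emph{background} is a smooth solution $(\rho_0,\bv_0)$ on $M=(0,T)\times\R^3$ with $\mathbf f=0$ and $\rho_0>0$. We take $\rho_0$ and $\bv_0$ to be bounded. This is implicit in \cite{UYZ}, where solutions lie in Sobolev spaces, and it serves only to bound the speed of propagation.

\subsection{Lorentzian structure}
Put $c^2=A\gamma\rho_0^{\gamma-1}$ and $D=\partial_t+\bv_0\cdot\nabla$. Sound propagates according to the metric\footnote{This is $c^2$ times the metric of \cite{UYZ}, so the causal notions are the same. The factor $\gamma$ is missing from the definition of the sound speed in \cite{UYZ}, but is used in the linearized equations there.}
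\[
g=-c^2dt^2+|dx-\bv_0\,dt|^2 .
\]
For a covector $\zeta$, let $\xi$ be its spatial part and let $\tau=\zeta(D)$. The dual metric is
\[
\langle\zeta,\zeta\rangle=|\xi|^2-c^{-2}\tau^2 .
\]
A \emph{ray} is a null geodesic parametrized by $t$. We write $\le$ and $\ll$ for the causal and chronological relations, and $J^\pm$ for causal futures and pasts. The time slices are Cauchy surfaces, so $\le$ is closed and the sets $J^+(p)\cap J^-(q)$ are compact \cite[Chapter 14]{ON}.

Let $\mu$ be an integral curve of $D$, parametrized by $t$. Fix $p_\pm=\mu(t_\pm)$ with $t_-<t_+$, and an open neighborhood $V$ of $\mu([t_-,t_+])$. The causal diamond is
\[
I=\{z\in M:\ p_-\ll z\ll p_+\}.
\]
To say that $I$ \emph{contains no cut points} means that the endpoints of a ray segment in $I$ are never chronologically related.

\subsection{Well-posedness with small source}
The system \eqref{euler} is symmetrizable hyperbolic, and we use the standard theory of such systems \cite{Kato}, \cite[Chapter 16]{Taylor}. Decrease $T$ slightly, keeping $T>t_+$. For every $\mathbf f\in C_c^\infty(V)$ that is small in a suitable $C^m$ norm, there is then a unique smooth solution equal to the background before the force acts. It depends smoothly on any finite set of parameters in $\mathbf f$. The same holds if one prescribes $\mathbf f/\rho$ instead of $\mathbf f$. The source-to-solution map is
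\[
L_V\mathbf f=(\rho,\bv)|_V .
\]

\subsection{Main result and literature review}
Objects belonging to a second background will carry a prime.

\begin{theorem}\label{main}
Let $(\rho_0,\bv_0)$ and $(\rho_0',\bv_0')$ be backgrounds that agree in $V$, and suppose that $I$ and $I'$ contain no cut points. If $L_V\mathbf f=L_V'\mathbf f$ for all small $\mathbf f\in C_c^\infty(V)$, then $I=I'$ and $(\rho_0,\bv_0)=(\rho_0',\bv_0')$ in $I$.
\end{theorem}

Uhlmann, Yi and Zhai \cite[Theorem 1]{UYZ} proved this under the further hypothesis that the vorticity vanishes nowhere in the diamond, and we know of no other proof. They first find the conformal class of $g$, using paired Lagrangian distributions and the reconstruction theorem of \cite{KLU}. They then find the particle trajectories, through a subprincipal computation of an advected singularity and a fourth-order linearization. None of these steps is needed below. We do retain their last step, an application of Liouville's theorem on each time slice.

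Higher-order linearization for wave equations goes back to Kurylev, Lassas and Uhlmann \cite{KLU}, whose observation time functions we also use. Three interacting waves were used in \cite{CLOP}. Testing their interaction against a backward wave and applying stationary phase is the method of \cite{FO,FLO}, where it is carried out with Gaussian beams. In particular, \cite{FLO} detects intersections of four rays in this way. Interaction amplitudes are used in \cite{LUW,WZ} to obtain information beyond the conformal class, and layer stripping appears in \cite{KLU,HSUZ}. For the corresponding linear problem, see the recent papers \cite{ORS,OS}.

The wave construction in Section \ref{linear} is that of Lax \cite{Lax}, and the conservation law for its amplitude is due to Blokhintzev \cite{Bl}. Physicists have long known that the four-wave coefficient of sound diverges for collinear wave vectors; see \cite{KCS}, which refers to Landau and Khalatnikov. The new point here is that this divergence determines the direction of $D$.

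\subsection{Outline of the proof}
If the backgrounds differ in $I$, we pick a first point $q$ where they do. It can be reached from $V$, and observed from $V$, along rays on which the backgrounds agree. Near these rays, ordinary geometric optics applies to both flows at once.

We send three waves towards a point near $q$ and test their interaction against a fourth. The response is nonzero, so the four corresponding rays of the second flow also meet. This defines a local conformal map $\Phi$. The size of the response shows that $\Phi$ preserves the interaction coefficient $\cA$ up to a factor.

Since $\cA$ is a rational function, we may test this identity on nearly collinear covectors, even though these are not accessible to measurement. There $\cA$ has a pole with coefficient proportional to $(\gamma+1)^2\tau^6$. Hence $\Phi$ preserves the direction of $D$, and Liouville's theorem forces $\Phi=\mathrm{id}$.

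\subsection{Organization of the paper}
Section \ref{multi} derives an integral identity, and Section \ref{linear} constructs the linear waves. Their interaction is computed in Section \ref{interaction}. The map $\Phi$ is built in Section \ref{conformal}, and Section \ref{recovery} shows that it is the identity.

\section{Multilinearization}\label{multi}

In terms of the enthalpy $h=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1}$ and the acceleration $\mathbf F=\mathbf f/\rho$, the nonlinearity in \eqref{euler} is quadratic:
\[
\partial_th+\bv\cdot\nabla h+(\gamma-1)h\nabla\cdot\bv=0,\qquad
\partial_t\bv+\bv\cdot\nabla\bv+\nabla h=\mathbf F .
\]
Put $U=(\eta,\bw)=(h-h_0,\bv-\bv_0)$, and multiply the two equations by $\rho_0c^{-2}$ and $\rho_0$. Since $\rho_0c^{-2}\nabla h_0=\nabla\rho_0$ and $D(c^{-2})=(\gamma-1)c^{-2}\nabla\cdot\bv_0$, we obtain
\[
PU+Q(U,U)=(0,\rho_0\mathbf F),
\]
where
\begin{align*}
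PU&=\big(\rho_0D(c^{-2}\eta)+\nabla\cdot(\rho_0\bw),\ \ \rho_0(D\bw+\bw\cdot\nabla\bv_0+\nabla\eta)\big),\\
Q(U,\tilde U)&=\rho_0\big(c^{-2}(\bw\cdot\nabla\tilde\eta+(\gamma-1)\eta\,\nabla\cdot\tilde\bw),\ \ \bw\cdot\nabla\tilde\bw\big).
\end{align*}
The operator $P$ is symmetric hyperbolic, with principal symbol
\[
P(\zeta)=\rho_0\begin{pmatrix}c^{-2}\tau&\xi^T\\ \xi&\tau\,\mathrm{Id}\end{pmatrix}.
\]
This matrix is positive definite for $\tau>c|\xi|$, so forward solutions are supported in the causal future of their sources.

Let $r=r(\zeta)=(-\tau,\xi)$. Then $P(\zeta)r=\rho_0(\langle\zeta,\zeta\rangle,0)$, and $r$ spans the kernel of $P(\zeta)$ when $\zeta\ne0$ is null. If $\tau\langle\zeta,\zeta\rangle\neq0$, multiplication verifies that
\begin{equation}\label{inverse}
P(\zeta)^{-1}=\frac1{\rho_0\tau}\left[\begin{pmatrix}0&0\\0&\mathrm{Id}\end{pmatrix}-\frac{rr^T}{\langle\zeta,\zeta\rangle}\right].
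\end{equation}

Take $\mathbf F_0,\dots,\mathbf F_3\in C_c^\infty(V)$ and $\mathbf F=\epsilon_1\mathbf F_1+\epsilon_2\mathbf F_2+\epsilon_3\mathbf F_3$. Denote the $\epsilon$-derivatives of $U$ at $\epsilon=0$ by subscripts, and put $B(U,\tilde U)=Q(U,\tilde U)+Q(\tilde U,U)$. Then
\[
PU_j=(0,\rho_0\mathbf F_j),\qquad PU_{ij}=-B(U_i,U_j),\qquad PU_{123}=-\sum_{i<j}B(U_{ij},U_l).
\]
In sums over $i<j$ we always have $\{i,j,l\}=\{1,2,3\}$. Let $U_0$ be the backward solution of $P^*U_0=(0,\rho_0\mathbf F_0)$, where $P^*$ is the formal transpose. Integration by parts gives
\begin{equation}\label{identity}
\cM:=\int(0,\rho_0\mathbf F_0)\cdot U_{123}\,dt\,dx=-\sum_{i<j}\int U_0\cdot B(U_{ij},U_l)\,dt\,dx .
\end{equation}
We extend this identity to complex $\mathbf F_j$ by multilinearity.

Under the hypotheses of Theorem \ref{main} we have
\begin{equation}\label{equal}
\cM=\cM' .
\end{equation}
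Indeed, let $(\rho,\bv)$ be the response of the first flow to the acceleration $\mathbf F$, and apply the force $\mathbf f=\rho\mathbf F$ to the second flow. The two responses agree in $V$, so $\mathbf f=\rho'\mathbf F$. Thus the same acceleration produces $U=U'$ in $V$.

\section{Geometric optics for linear waves}\label{linear}

\subsection{Rays and phases}
A \emph{phase} is a smooth real function $\phi$ whose differential is nonzero and null. Its rays are the integral curves of
\[
X=\rho_0\operatorname{grad}_g\phi=\rho_0\big(\nabla\phi\cdot\nabla-c^{-2}(D\phi)D\big),
\]
and $\phi$ is constant along them. A phase solves $D\phi=\pm c|\nabla\phi|$, so it is obtained from its restriction to a time slice by the method of characteristics. In particular, if a phase is defined near a compact segment of one of its rays, a small change of its restriction to one slice gives a nearby phase on a fixed neighborhood of the segment.

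We use two facts from \cite[Propositions 10.46 and 10.48]{ON}. The endpoints of a causal curve are chronologically related if the curve is not a ray. They are also chronologically related if the curve is a ray with an interior point conjugate to its initial point.

\begin{lemma}\label{geometry}
Suppose that $I$ contains no cut points.
\begin{enumerate}
\item[(a)] A ray segment in $I$ is the only causal curve joining its endpoints.
\item[(b)] Every compact ray segment in $I$ is a ray of a phase defined near it.
\item[(c)] The functions
\[
u_-(z)=\max\{s:\mu(s)\le z\},\qquad u_+(z)=\min\{s:z\le\mu(s)\}
\]
are phases on $I\setminus\mu$, with values in $(t_-,t_+)$. The ray of $u_\pm$ through $z$ joins $z$ to $\mu(u_\pm(z))$ within $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Prolong the segment slightly within $I$. A second causal curve, followed by the prolongation, would not be a ray, and this would produce a cut point. This proves (a). By prolonging we also see that the segment has no conjugate points.

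Let $\nu$ be a timelike curve through the initial point of a ray $\sigma\subset I$. Consider the map $E(s,e)=\exp_{\nu(s)}e$, where $e$ is future null. For fixed $s$ it is an immersion along $\sigma$, because there are no conjugate points, and its tangent space is $\dot\sigma^\perp$. For a variation through affinely parametrized null geodesics, the scalar product of the variation field with the tangent is constant. As $\dot\nu$ is timelike, $\partial_sE$ is therefore not in $\dot\sigma^\perp$. So $E$ is a diffeomorphism near each compact part of $\sigma$ that omits the initial point. The function $s\circ E^{-1}$ has light cones as level sets, and is a phase. Applying this to a slightly prolonged segment gives (b).

If $z\in I\setminus\mu$, then $\mu(u_-(z))$ is causally but not chronologically related to $z$. The two points are thus joined by a ray, which lies in $I$. Conversely, if a ray in $I$ joins $\mu(s)$ to $z$, then $s=u_-(z)$, since otherwise $\mu(s)\ll z$. Hence $u_-=s\circ E^{-1}$ locally, with $\nu=\mu$. The argument for $u_+$ is the same.
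\end{proof}

\subsection{Construction of oscillating waves}
Let $\lambda\to+\infty$. A function is \emph{negligible} if it and all its derivatives are locally $O(\lambda^{-N})$ for every $N$. An \emph{amplitude} is a smooth function with an expansion $a\sim\sum_{n\ge0}\lambda^{-n}a_n$. We write $\Div$ for the Euclidean divergence in $(t,x)$.

\begin{lemma}\label{wkb}
Let $\phi$ be a phase, and let $\sigma$ be a segment of one of its rays, from a point $y$ up to time $t_2$. Let $\chi\ge0$ be smooth and supported sufficiently near $y$, with $\chi(y)>0$. Let $\cT$ be the tube formed by the rays of $\phi$ issued from $\supp\chi$. For $t\le t_2$, the forward solution of
\[
PU=e^{\ii\lambda\phi}(0,\rho_0\chi\nabla\phi)
\]
equals $e^{\ii\lambda\phi}a$ up to a negligible error, where $a$ is an amplitude supported in $\cT$. Moreover $a_0=\alpha\,r(d\phi)$, where $\alpha$ is real, does not vanish on $\sigma$, and satisfies
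\begin{equation}\label{transport}
\Div(\alpha^2X)=0\quad\text{outside }\supp\chi .
\end{equation}
The same holds for $P^*$ with time reversed, except that $a_0=\alpha\,\tau^{-1}r(d\phi)$ with $\tau=D\phi$.
\end{lemma}

\begin{proof}
Write $r=(-\tau,\nabla\phi)$, and let $\alpha$ be any function. Since $\Div(\rho_0D)=0$, we have
\[
P(\alpha r)=\Big(\Div(\alpha X),\ \ \rho_0\big[(D\alpha)\nabla\phi-\tau\nabla\alpha+\alpha\,(\nabla\times\bv_0)\times\nabla\phi\big]\Big).
\]
The vorticity term is orthogonal to $\nabla\phi$, and $|\nabla\phi|^2=c^{-2}\tau^2$. Therefore
\begin{equation}\label{Z}
r\cdot P(\alpha r)=-\tau Z\alpha,\qquad Z=2X+\Div X .
\end{equation}
As $Z^*=-Z$, it follows that $r\cdot P^*(\alpha\tau^{-1}r)=Z\alpha$.

We must solve
\[
P(d\phi)a_0=0,\qquad \ii P(d\phi)a_{n+1}+Pa_n=\delta_{n0}\,(0,\rho_0\chi\nabla\phi)\quad(n\ge0).
\]
The matrix $P(d\phi)$ is symmetric with kernel spanned by $r$. So each $a_n$ is determined by $a_{n-1}$ up to a multiple of $r$. By \eqref{Z}, the solvability condition for $a_{n+1}$ is a linear differential equation for that multiple along the rays. We solve it with zero initial data, which keeps the support in $\cT$.

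For $n=0$ the equation reads $-\tau Z\alpha=\rho_0\chi|\nabla\phi|^2$. The right side has one sign, so $\alpha\neq0$ on $\sigma$. Also $\Div(\alpha^2X)=\alpha Z\alpha$, which gives \eqref{transport}. Borel summation and the energy estimates for $P$ finish the proof. The case of $P^*$ is identical.
\end{proof}

\section{Nonlinear interaction of three waves}\label{interaction}

\subsection{Asymptotics of the measurement}
Let $Q_\zeta$ be obtained from $Q$ by replacing $\nabla$ with $\xi$. The symbol of $B$ is
\[
b(\zeta,U;\tilde\zeta,\tilde U)=Q_{\tilde\zeta}(U,\tilde U)+Q_\zeta(\tilde U,U).
\]
For nonzero null covectors $\zeta_0,\dots,\zeta_3$ at one point, write $r_j=r(\zeta_j)$ and $\zeta_{ij}=\zeta_i+\zeta_j$. When the three matrices $P(\zeta_{ij})$, $1\le i<j\le3$, are invertible, define the \emph{interaction coefficient}
\begin{equation}\label{coefficient}
\cA(\zeta_0,\dots,\zeta_3)=\sum_{i<j}\frac{r_0}{\tau_0}\cdot b\Big(\zeta_{ij},\,P(\zeta_{ij})^{-1}b(\zeta_i,r_i;\zeta_j,r_j);\ \zeta_l,r_l\Big).
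\end{equation}

Fix times $t_1<t_2$. A \emph{configuration} consists of four phases $\phi_j$, together with a ray segment $\sigma_j$ of each. The segments $\sigma_1,\sigma_2,\sigma_3$ start at points $y_j\in V$ earlier than $t_1$ and end at time $t_2$. The segment $\sigma_0$ starts at time $t_1$ and ends at a point $y_0\in V$ later than $t_2$. The configuration is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\sigma_j(t_2)\not\le y_0$ and $y_j\not\le\sigma_0(t_1)$ for $j=1,2,3$;
\item[(A2)] $P(d\phi_i+d\phi_j)$ is invertible on $\sigma_i\cap\sigma_j$ for $1\le i<j\le3$.
\end{enumerate}
Both conditions survive small perturbations. We use the sources
\[
\mathbf F_j=e^{\ii\lambda\phi_j}\chi_j\nabla\phi_j,\qquad j=0,\dots,3,
\]
with $\chi_j$, $\cT_j$ and $\alpha_j$ as in Lemma \ref{wkb}, and put $\varphi=\phi_0+\phi_1+\phi_2+\phi_3$.

\begin{proposition}\label{asymptotics}
If the configuration is admissible and each $\chi_j$ is supported sufficiently near $y_j$, then
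\[
\cM=\ii\lambda\int e^{\ii\lambda\varphi}m\,dt\,dx+O(\lambda^{-\infty}).
\]
Here $m$ is an amplitude supported in $\cT_0\cap\cT_1\cap\cT_2\cap\cT_3$, with leading term
\[
m_0=\alpha_0\alpha_1\alpha_2\alpha_3\,\cA(d\phi_0,\dots,d\phi_3).
\]
\end{proposition}

\begin{proof}
All the waves in \eqref{identity} grow at most polynomially in $\lambda$, by the energy estimates. For $t\ge t_2$, the wave $U_l$ is negligible outside the causal future of $\cT_l\cap\{t=t_2\}$. By (A1), that set is disjoint from $J^-(\supp\chi_0)$, which contains $\supp U_0$. So the region $t\ge t_2$ contributes $O(\lambda^{-\infty})$ to \eqref{identity}. In the same way, $U_0$ is negligible on $\supp U_l\cap\{t\le t_1\}$. It remains to integrate over $t_1<t<t_2$. Note that, again by (A1), the intersection of the four tubes is a compact subset of this slab.

For $t\le t_2$, the source $-B(U_i,U_j)$ is, up to a negligible error, $\lambda e^{\ii\lambda(\phi_i+\phi_j)}$ times an amplitude supported in $\cT_i\cap\cT_j$. By (A2), $P(d\phi_i+d\phi_j)$ is invertible on that set. We can therefore solve for $U_{ij}$ algebraically, one power of $\lambda$ at a time. By the energy estimates, $U_{ij}$ is, up to a negligible error, $e^{\ii\lambda(\phi_i+\phi_j)}$ times an amplitude supported in $\cT_i\cap\cT_j$, with leading term
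\[
-\alpha_i\alpha_j\,P(d\phi_i+d\phi_j)^{-1}b(d\phi_i,r_i;d\phi_j,r_j).
\]
Insert this and Lemma \ref{wkb} into \eqref{identity}.
\end{proof}

\subsection{The interaction coefficient}
Every nonzero null covector has the form
\[
\zeta=k\big(\theta\cdot(dx-\bv_0\,dt)-c\,dt\big),\qquad k\ne0,\quad\theta\in S^2 .
\]
Its ray has velocity $\bv_0+c\theta$, and we call $\theta$ the \emph{direction} of both. For two such covectors, $\langle\zeta_i,\zeta_j\rangle=k_ik_j(\theta_i\cdot\theta_j-1)$.

A \emph{resonance} is a quadruple $(\zeta_0,\dots,\zeta_3)$ of such covectors, with distinct directions and sum zero. The last condition reads
\[
\sum k_j=0,\qquad\sum k_j\theta_j=0,
\]
so resonances at different points are identified through the $k_j$ and $\theta_j$. By \eqref{inverse}, $\cA$ is defined at a resonance if all $k_i+k_j\ne0$.

The covector $\zeta_0=-(\zeta_1+\zeta_2+\zeta_3)$ is null exactly when
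\[
\langle\zeta_1,\zeta_2\rangle+\langle\zeta_1+\zeta_2,\zeta_3\rangle=0.
\]
This is a linear equation for $k_3$. At a resonance its coefficient is nonzero, because $\langle\zeta_1+\zeta_2,\zeta_3\rangle=-\langle\zeta_0,\zeta_3\rangle\ne0$. Thus resonances are rationally parametrized by
\begin{equation}\label{parameters}
(k_1,k_2,\theta_1,\theta_2,\theta_3),
\end{equation}
which ranges over an open subset of the connected analytic manifold $\R^2\times(S^2)^3$. Clearing denominators gives the following continuation principle: a rational function of the $\zeta_j$ that vanishes on a nonempty open set of resonances vanishes at every resonance where it is defined.

\begin{lemma}\label{pole}
\begin{enumerate}
\item[(a)] The coefficient $\cA$ is defined and nonzero on a dense open set of resonances.
\item[(b)] Let $\ell:T_z^*M\to T_{z'}^*M$ be a linear map such that $\langle\ell\zeta,\ell\zeta\rangle'$ is a positive constant times $\langle\zeta,\zeta\rangle$. Suppose that, for some constant $\kappa$,
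\begin{equation}\label{proportional}
\cA'(\ell\zeta_0,\dots,\ell\zeta_3)=\kappa\,\cA(\zeta_0,\dots,\zeta_3)
\end{equation}
on a nonempty open set of resonances. Then $\tau'\circ\ell$ is a multiple of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be the null covector with $k=1$ and an arbitrary direction $\theta$, and let $r=r(\zeta)$. Then $Q_\zeta(r,r)=\rho_0|\xi|^2(-\gamma c^{-2}\tau,\xi)$, so
\[
\Gamma:=r\cdot Q_\zeta(r,r)=(\gamma+1)\rho_0c^{-4}\tau^4 .
\]
Identify $\theta^\perp$ with $\R^2$, and set
\begin{gather*}
(k_0,k_1,k_2,k_3)=(1,3,-2,-2),\qquad \theta_j=\sqrt{1-\delta^2}\,\theta+\delta e_j,\\
e_0=(-1,0),\quad e_1=(1,0),\quad e_2=\big(\tfrac12,\tfrac{\sqrt3}2\big),\quad e_3=\big(\tfrac12,-\tfrac{\sqrt3}2\big).
\end{gather*}
For $0<\delta<1$ this is a resonance, and $\zeta_j\to k_j\zeta$ as $\delta\to0$. Writing $k_{ij}=k_i+k_j$ and $\langle\zeta_{ij},\zeta_{ij}\rangle=\delta^2n_{ij}$, we have
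\[
k_{12}=k_{13}=1,\quad k_{23}=-4,\qquad n_{12}=n_{13}=6,\quad n_{23}=-12 .
\]
As $\delta\to0$, the definition of $b$ and \eqref{inverse} give
\[
b(\zeta_i,r_i;\zeta_j,r_j)\to k_ik_jk_{ij}\,Q_\zeta(r,r),\qquad
\delta^2P(\zeta_{ij})^{-1}\to-\frac{k_{ij}}{\rho_0\tau\,n_{ij}}\,rr^T .
\]
Moreover $r_0/\tau_0\to r/\tau$, and
\[
r\cdot b(k_{ij}\zeta,r;k_l\zeta,k_lr)=k_l(k_{ij}+k_l)\Gamma=-k_lk_0\Gamma.
\]
Substituting into \eqref{coefficient}, we obtain
\begin{equation}\label{limit}
\lim_{\delta\to0}\delta^2\cA=\frac{\Gamma^2}{\rho_0\tau^2}\,k_0k_1k_2k_3\sum_{i<j}\frac{k_{ij}^2}{n_{ij}}
=-12(\gamma+1)^2\rho_0c^{-8}\,\tau(\zeta)^6 .
\end{equation}
So neither $\cA$ nor any $k_{ij}$ vanishes identically, and the continuation principle gives (a).

For (b), the continuation principle extends \eqref{proportional} to the family above. The computation of the limit applies equally to $\cA'$ and the covectors $\ell\zeta_j\to k_j\,\ell\zeta$, with all $n_{ij}$ multiplied by the same constant. Hence
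\[
\tau'(\ell\zeta)^6=C\,\tau(\zeta)^6
\]
with $C$ independent of $\theta$. As $S^2$ is connected, $\tau'(\ell\zeta)/\tau(\zeta)$ does not depend on $\theta$. These covectors $\zeta$ span $T_z^*M$, which proves (b).
\end{proof}

\section{Determination of the conformal structure}\label{conformal}

From now on we assume the hypotheses of Theorem \ref{main}. Let $W\supset V$ be the interior of the set where the two backgrounds agree. Suppose, for a contradiction, that $I\not\subset W$.

\subsection{A first point of disagreement}
On $I\setminus\mu$ define
\[
\psi=\frac1{u_--t_-}+\frac1{t_+-u_+}.
\]
A sublevel set $\{\psi\le C\}$ lies in $J^+(\mu(t_-+C^{-1}))\cap J^-(\mu(t_+-C^{-1}))$, which is a compact subset of $I$. Hence $\psi$ attains its minimum over $I\setminus W$ at some point $q$, and
\[
\Omega:=\{\psi<\psi(q)\}\subset W .
\]
Let $\sigma_-$ be the ray from $\mu(u_-(q))$ to $q$, and let $\sigma_+$ be the ray from $q$ to $\mu(u_+(q))$.

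\begin{lemma}\label{monotone}
Away from their endpoints on $\mu$, these rays satisfy $d\psi(\dot\sigma_-)>0$ and $d\psi(\dot\sigma_+)<0$. Both lie in $I\cap I'$.
\end{lemma}

\begin{proof}
By Lemma \ref{geometry}(a), no ray in $I$ joins two points of $\mu$. The null covector $du_+$ is nonnegative on future causal vectors, and among them it vanishes only on the tangent of the ray of $u_+$. That ray cannot be $\sigma_-$, since it ends on $\mu$. So $du_+(\dot\sigma_-)>0$, while $du_-(\dot\sigma_-)=0$. This gives $d\psi(\dot\sigma_-)>0$, and the case of $\sigma_+$ is symmetric.

It follows that $\sigma_\pm\setminus\{q\}\subset\Omega\cup\mu\subset W$. Together the two rays thus form a $g'$-causal curve between two points of $\mu\cap I'$, and such a curve lies in $I'$.
\end{proof}

\subsection{Choice of the waves}\label{choice}
Fix times $t_{\rm in}<t(q)<t_{\rm out}$ such that $\sigma_-(t_{\rm in})$ and $\sigma_+(t_{\rm out})$ lie in $V\setminus\mu$. By Lemma \ref{monotone}, the directions $\theta_\pm$ of $\sigma_\pm$ at $q$ are different. On a circle of $S^2$ through both, take $\theta_0=\theta_+$ and distinct points $\theta_1,\theta_2,\theta_3$ close to $\theta_-$. Four distinct points of a circle are affinely dependent, and no three of them are. So these are the directions of a resonance. By Lemma \ref{pole}(a), we can perturb it to a resonance $\mathfrak r^*$, with directions $\theta_j^*$, at which $\cA$ is defined and nonzero.

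Put $t_1=t(q)-\varepsilon$ and $t_2=t(q)+\varepsilon$. Let $\sigma_j$ be the ray through $q$ with direction $\theta_j^*$, restricted to $[t_{\rm in},t_2]$ for $j=1,2,3$ and to $[t_1,t_{\rm out}]$ for $j=0$. Its endpoint at time $t_{\rm in}$ or $t_{\rm out}$ is $y_j$. If the directions are close enough to $\theta_\pm$ and $\varepsilon$ is small, then Lemma \ref{monotone} gives:
\begin{enumerate}
\item[($*$)] $y_j\in V$, the segment $\sigma_j$ lies in $(I\cap I')\setminus\mu$, and $\psi$ has positive derivative along $\sigma_j$ as one moves away from $y_j$.
\end{enumerate}

By Lemma \ref{geometry}(b), $\sigma_j$ is a ray of a phase $\phi_j$. We scale the phases so that their differentials at $q$ form $\mathfrak r^*$. Then $q$ is a critical point of $\varphi$, and we can make it nondegenerate as follows. Add $\delta|x-x(q)|^2$ to the restriction of each $\phi_j$ to the slice through $q$. Differentiating the equation $\langle d\phi_j,d\phi_j\rangle=0$ shows that the resulting change of the Hessian at $q$ has the tangent $(1,\dot x_j)$ of $\sigma_j$ in its kernel. So this change is the quadratic form $2\delta|x-t\dot x_j|^2$. The sum of the forms $|x-t\dot x_j|^2$ is positive definite, since the velocities $\dot x_j$ differ. Hence the Hessian of $\varphi$ is nondegenerate for all small $\delta\ne0$, and we fix one such $\delta$.

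Let $\sigma_j'$ and $\phi_j'$ be the ray and the phase of $g'$ that agree with $\sigma_j$ and $\phi_j$ near $y_j$. By ($*$), the part of $\sigma_j$ between $y_j$ and $q$ lies in $\overline\Omega$, where $g-g'$ vanishes to infinite order. The two bicharacteristic flows, and their linearizations, therefore coincide along it. So $\sigma_j'=\sigma_j$ up to $q$, the phase $\phi_j'$ exists up to and slightly beyond $q$, and $d\phi_j'(q)=d\phi_j(q)$. After decreasing $\varepsilon$, we have a configuration for $g'$ whose segments lie in $I'$.

Both configurations are admissible. Indeed, by Lemma \ref{geometry}(a) the rays meet only at $q$, where (A2) holds by the choice of $\mathfrak r^*$. If $\sigma_j(t_2)\le y_0$, there would be a causal curve from $q$ to $y_0$ other than $\sigma_0$. If $y_j\le\sigma_0(t_1)$, there would be one from $y_j$ to $q$ other than $\sigma_j$. Lemma \ref{geometry}(a) excludes both, and the same argument applies to $g'$.

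We now vary the data. Let $z$ be near $q$, and let $\mathfrak r=(\zeta_0,\dots,\zeta_3)$ be a resonance at $z$ in a small neighborhood $N$ of $\mathfrak r^*$. We take $N$ to be a product in the five parameters \eqref{parameters}. On the slice through $z$, add to $\phi_j$ the small linear function of $x$ that makes $d\phi_j(z)=\zeta_j$. We keep the notation $\phi_j$ for the new phase and $\sigma_j$ for its ray through $z$, and define $y_j$, $\phi'_j$ and $\sigma_j'$ as before.

By continuity, ($*$) still holds, $\sigma_j'\subset I'$, and both configurations are admissible. Also $\cA(\mathfrak r)\ne0$, and $z$ is a nondegenerate critical point of $\varphi$. The sources $\mathbf F_j$ are the same for the two flows. By ($*$), each point of $\sigma_j\cap\Omega$ is joined to $y_j$ by a part of $\sigma_j$ lying in $\Omega\subset W$. Therefore
\begin{equation}\label{agree}
\sigma_j'=\sigma_j\quad\text{and}\quad\alpha_j'=\alpha_j\quad\text{along }\sigma_j\cap\Omega .
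\end{equation}

Fix $z$ and $\mathfrak r$, and take the supports of the $\chi_j$ small. The four tubes then meet only in a small neighborhood of $z$, which contains no other critical point of $\varphi$. Proposition \ref{asymptotics} and the stationary phase formula \cite[Theorem 7.7.5]{H} give
\begin{equation}\label{stationary}
\cM=C\lambda^{-1}e^{\ii\lambda\varphi(z)}\big(m_0(z)+O(\lambda^{-1})\big),\qquad m_0(z)\ne0,
\end{equation}
where $C\ne0$ depends only on the Hessian of $\varphi$ at $z$.

\subsection{Construction of the conformal map}

\begin{proposition}\label{map}
There is a diffeomorphism $\Phi$ from a neighborhood $O$ of $q$ onto an open set such that
\[
\Phi=\mathrm{id}\ \text{ on }O\cap\Omega,\qquad \Phi^*g'=\omega g\ \text{ with }\omega>0 .
\]
For $(z,\mathfrak r)$ close enough to $(q,\mathfrak r^*)$, we have $\Phi(z)\in\sigma_j'$ and $\phi_j'\circ\Phi=\phi_j$ on $O$, for $j=0,\dots,3$.
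\end{proposition}

\begin{proof}
The four segments $\sigma_j'$ have a common point. Otherwise the tubes $\cT_j'$ would have empty intersection for small supports, and Proposition \ref{asymptotics} would give $\cM'=O(\lambda^{-\infty})$. This contradicts \eqref{equal} and \eqref{stationary}.

By Lemma \ref{geometry}(a), any two of $\sigma_1',\sigma_2',\sigma_3'$ meet at most once, so any two of them determine the common point. Now $\sigma_j'$ depends only on $z$ and $\theta_j$. Changing one of the five parameters \eqref{parameters} thus leaves two of these three rays unchanged. Since $N$ is a product, the common point depends only on $z$. We call it $\Phi(z)$.

Fix $\mathfrak r=\mathfrak r^*$. The rays $\sigma_1'$ and $\sigma_2'$ depend smoothly on $z$, and for $z=q$ they meet at $q$ with different velocities. The implicit function theorem, applied to a suitable component of $\sigma_1'(t)-\sigma_2'(t)$, shows that $\Phi$ is smooth near $q$. By \eqref{agree}, $\Phi=\mathrm{id}$ on $\Omega$. As $q\in\overline\Omega$, we get $d\Phi(q)=\mathrm{id}$, so $\Phi$ is a local diffeomorphism.

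Every direction near $\theta_j^*$ is the $j$-th direction of some resonance in $N$. This is clear for $j=1,2,3$, and for $j=0$ it follows by exchanging the indices $0$ and $3$ in \eqref{parameters}. Hence, near $q$, the map $\Phi$ sends each ray with direction near $\theta_j^*$ into the $g'$-ray that agrees with it near $y_j$. So the quadratic form $\Phi^*g'$ vanishes on an open piece of the null cone of $g$, and must be a multiple $\omega g$. Here $\omega(q)=1$, so $\omega>0$ near $q$. Finally, $\phi_j$ and $\phi_j'$ agree near $y_j$ and are constant along their rays, which gives $\phi_j'\circ\Phi=\phi_j$.
\end{proof}

\section{Recovery of the background solution}\label{recovery}

\subsection{Recovery of the flow direction}

\begin{proposition}\label{direction}
Near $q$, the differential of $\Phi$ maps $D$ to a multiple of $D'$.
\end{proposition}

\begin{proof}
We first compare the amplitudes. Put $J=|\det d\Phi|$. Proposition \ref{map} gives
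\[
J\,\Phi^*X_j'=\beta^2X_j,\qquad \beta=\Big(\frac{J\,(\rho_0'\circ\Phi)}{\omega\rho_0}\Big)^{1/2}.
\]
The function $\beta$ does not depend on the phases, and equals $1$ on $O\cap\Omega$. Changing variables in \eqref{transport} for the second flow, we find
\[
\Div\big((\beta\,\alpha_j'\circ\Phi)^2X_j\big)=0\quad\text{in }O.
\]
Along $\sigma_j$, the nonvanishing functions $\alpha_j$ and $\beta\,\alpha_j'\circ\Phi$ therefore solve the same linear first-order equation. If $(z,\mathfrak r)$ is close to $(q,\mathfrak r^*)$, then $\sigma_j$ joins $z$, within $O$, to a point of $\Omega$. There the two functions agree, by \eqref{agree}. Hence
\[
\alpha_j(z)=\beta(z)\,\alpha_j'(\Phi(z)),\qquad j=0,\dots,3 .
\]

For small supports, the integral for $\cM'$ in Proposition \ref{asymptotics} is taken over a small neighborhood of $\Phi(z)$. The substitution $\Phi$ turns it into an integral near $z$ with the same phase $\varphi$ as the integral for $\cM$. Comparing leading terms by \eqref{equal} and \eqref{stationary}, we get $m_0(z)=J(z)\,m_0'(\Phi(z))$. With $\ell=(d\Phi(z)^T)^{-1}$, this says that
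\[
\cA'(\ell\zeta_0,\dots,\ell\zeta_3)=\frac{\beta(z)^4}{J(z)}\,\cA(\zeta_0,\dots,\zeta_3)
\]
for all resonances near $\mathfrak r^*$. By Lemma \ref{pole}(b), $\tau'\circ\ell$ is a multiple of $\tau$. Since $\tau(\zeta)=\zeta(D)$ and $\tau'(\ell\zeta)=\zeta(d\Phi^{-1}D')$, the claim follows.
\end{proof}

\subsection{Recovery of $\rho_0$ and $\bv_0$}
Liouville's theorem states that a smooth conformal map of a connected open subset of $\R^3$ into $\R^3$ is the restriction of a M\"obius transformation (see \cite{KM}). In particular, such a map is real analytic.

\begin{proof}[Proof of Theorem \ref{main}]
The $g$-orthogonal complement of $D$ is $\ker dt$, and so is the $g'$-orthogonal complement of $D'$. By Propositions \ref{map} and \ref{direction}, $d\Phi$ preserves $\ker dt$ near $q$. Let $K$ be a small open ball centered at $x(q)$. For $t$ near $t(q)$, it follows that $\Phi$ maps $\{t\}\times K$ into a time slice. Both metrics are Euclidean on time slices, so this restriction is conformal, and hence real analytic.

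By Lemma \ref{monotone}, $d\psi(q)$ takes both signs on future causal vectors, so it is not a multiple of $dt$. Therefore $\{t(q)\}\times K$ meets the open set $\Omega$, and so do all nearby slices $\{t\}\times K$. As $\Phi=\mathrm{id}$ on $O\cap\Omega$, analyticity gives $\Phi=\mathrm{id}$ on each of these slices.

Thus $g'=\omega g$ near $q$, and restriction to the time slices gives $\omega=1$. The metric determines $\bv_0$ and $c$, and $c$ determines $\rho_0$. The backgrounds therefore agree near $q$, which contradicts $q\notin W$.

We have proved that $I\subset W$. Every $g$-timelike curve from $p_-$ to $p_+$ lies in $I\cup\{p_\pm\}\subset W$, and so is also $g'$-timelike. Hence $I\subset I'$. Exchanging the two backgrounds gives $I=I'$.
\end{proof}

\end{document}
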